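\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Control}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A Short Proof of the Liouville Property]{A Short Proof of the Liouville Property for Isotropic Diffusions in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fehrman proved that a small, isotropic random perturbation of Brownian motion in dimension at least three has, almost surely, no nonconstant strictly sub-linear harmonic function and no nonconstant bounded ancient solution. We deduce both statements from the estimates of Sznitman and Zeitouni by one short, deterministic argument. It uses no invariant measure, no entropy and no sharp bound on the mean square displacement, and it also covers ancient solutions of sub-linear growth.
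\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the Liouville property, due to Fehrman \cite{F}, for the diffusions in random environment of Sznitman and Zeitouni \cite{SZ}. These are the diffusions on $\R^d$, $d\geq 3$, with generator
\begin{equation}\label{generator}
\tfrac12\tr\left(A(x,\omega)D^2\right)-b(x,\omega)\cdot D,
\end{equation}
where the random field $(A,b)$ is stationary, has a finite range of dependence, is invariant in law under the symmetries of the cube, and is uniformly close to $(I,0)$. The discrete version of the model goes back to Bricmont and Kupiainen \cite{BK}. Our hypotheses are those of \cite{F}, and are listed in Section 2.

Write $p_{s,\omega}(x,y)$ for the transition density in the environment $\omega$, and
$$T_sf(x)=\int_{\R^d}p_{s,\omega}(x,y)f(y)\,dy$$
whenever the integral converges absolutely. A function $w:\R^d\to\R$ is \emph{strictly sub-linear} if $w(x)/\abs{x}\to0$ as $\abs{x}\to\infty$, and \emph{harmonic} if
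\begin{equation}\label{harmonic}
w=T_sw\;\;\textrm{on}\;\;\R^d\;\;\textrm{for every}\;\;s>0.
\end{equation}
The following is the main theorem of \cite{F}.

\begin{thm}\label{main}
Assume \eqref{steady} and \eqref{constants}. For almost every $\omega$, every strictly sub-linear function satisfying \eqref{harmonic} is constant.
\end{thm}

A dependence on time costs nothing in our argument. Let $J=(-\infty,t_0)$, where $t_0\leq\infty$, and for $w:\R^d\times J\to\R$ let $w_t$ denote the function $w(\cdot,t)$. We consider ancient solutions of at most linear growth, which means that
\begin{equation}\label{ancient}
w_t=T_sw_{t-s}\;\;\textrm{for all}\;\;t\in J,\ s>0,\qquad\textrm{and}\qquad\sup_{x\in\R^d,\,t\in J}\frac{\abs{w(x,t)}}{1+\abs{x}}<\infty.
\end{equation}

\begin{thm}\label{mainancient}
Assume \eqref{steady} and \eqref{constants}. For almost every $\omega$, if $w$ satisfies \eqref{ancient} and $w_t$ is strictly sub-linear for each $t\in J$, then $w$ is constant.
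\end{thm}

Theorem \ref{main} is the time-independent case. The bounded case is \cite[Theorem 1.2]{F}.

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{F}, which adapts the entropy method of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}. On top of the estimates of \cite{SZ}, it needs the invariant measure constructed in \cite{F1}, a multiscale computation of the mean square displacement, and a bound on the entropy. Bounded ancient solutions are treated there by a separate operator expansion. We start from the same estimates of \cite{SZ}, which we need only at the origin, and use none of these further steps.

The idea is the following. The estimates of \cite{SZ} compare $T_{L_n^2}$ with a Gaussian kernel, along a sequence of scales $L_n$ and for bounded H\"older data. To apply them, $w$ must be truncated at a radius $\rho$ with $\rho/L_n\to\infty$. The resulting bound for the gradient of the Gaussian average is $o(\rho/L_n)$, which is useless for a function that is merely sub-linear. The bound for the Hessian, however, has almost a full power of $L_n$ to spare. We therefore estimate the difference of two consecutive blow-downs,
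$$\frac{w(rx)}{r}-\frac{w(2rx)}{2r},$$
which vanishes for linear functions. This difference is smaller, by a fixed power of $r$, than the available bound for the blow-downs themselves. Strict sub-linearity says that the blow-downs tend to zero, so summing over dyadic scales improves their bound by a fixed power. After finitely many repetitions $w$ is seen to be constant.

The underlying principle, that regularity is inherited from good approximations at every large scale, is Campanato's. It was brought to homogenization, and used to prove Liouville theorems, by Avellaneda and Lin \cite{AL1,AL2}. For random media the closest argument is that of Armstrong and Smart \cite[Section 5]{AS}; see also Gloria, Neukamm and Otto \cite{GNO}. The dyadic telescoping of blow-downs is a classical device, used for instance by Hyers \cite{H}, and truncation by means of a tail estimate is used throughout \cite{SZ} and \cite{F}. Our contribution is the observation that these tools suffice for the present model.

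Section 2 states the hypotheses and the results we quote. In Section 3 we approximate a solution by a smooth function at a single scale, and in Section 4 we prove both theorems.

\section{Preliminaries}

\subsection{Notation}

The open ball of radius $r$ about the origin is $B_r$. An exponent $\beta\in(0,\frac12]$ is fixed throughout, and for $U\subset\R^d$ we set
$$\norm{f}_U=\sup_U\abs{f}\quad\textrm{and}\quad[f]_U=\sup_{x,y\in U,\ x\neq y}\frac{\abs{f(x)-f(y)}}{\abs{x-y}^\beta}.$$
If $f$ is continuously differentiable on a ball $B$, then $\abs{f(x)-f(y)}$ is bounded there by both $2\norm{f}_B$ and $\norm{Df}_B\abs{x-y}$. Hence
\begin{equation}\label{interpolation}
[f]_B\leq2\norm{f}_B^{1-\beta}\norm{Df}_B^\beta.
\end{equation}
For $r>0$, the \emph{blow-down} of $f$ is $f^r(x)=f(rx)/r$. It satisfies
\begin{equation}\label{scaling}
[f^r]_{B_1}=r^{\beta-1}[f]_{B_r}.
\end{equation}
The cutoff $\chi_\rho(x)=1\wedge(2-\abs{x}/\rho)_+$ equals one on $B_\rho$, vanishes outside $B_{2\rho}$, and satisfies $[\chi_\rho]_{\R^d}\leq\rho^{-\beta}$.

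Constants $C$ may depend on the fixed parameters, the environment and the solution under study. They never depend on the position, the time $t$, the radius $r$ or the index $n$.

\subsection{The Random Environment}

Let $d\geq3$, and let $(\Omega,\mathcal F,\mathbb P)$ carry an ergodic group $\{\tau_x\}_{x\in\R^d}$ of measure-preserving maps. The symmetric matrix $A(x,\omega)$ and the vector $b(x,\omega)$ are jointly measurable, and are subject to the following conditions.
\begin{enumerate}
\item[(i)] $(A,b)(x+y,\omega)=(A,b)(x,\tau_y\omega)$ for all $x$, $y$ and $\omega$.
\item[(ii)] $A$ and $b$ are bounded and Lipschitz in $x$, uniformly in $\omega$, and $\nu^{-1}I\leq A\leq\nu I$ for some $\nu>1$.
\item[(iii)] For some $R>0$, the restrictions of $(A,b)$ to two sets at distance at least $R$ are independent.
\item[(iv)] For each orthogonal map $O$ preserving the coordinate axes, $(A(O\,\cdot),b(O\,\cdot))$ has the law of $(OAO^t,Ob)$.
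\item[(v)] $\abs{A-I}\leq\eta_0$ and $\abs{b}\leq\eta_0$, where $\eta_0>0$ is chosen below.
\end{enumerate}
We refer to them together as follows.
\begin{equation}\label{steady}
\textrm{The dimension is at least three, and (i)--(v) hold.}
\end{equation}

By (ii), the operator \eqref{generator} generates a diffusion $X$, see \cite{SV}. Its law and expectation, when started from $x$, are $P_{x,\omega}$ and $E_{x,\omega}$, so that $T_sf(x)=E_{x,\omega}f(X_s)$. We put $X_s^*=\max_{0\leq s'\leq s}\abs{X_{s'}-X_0}$. From the classical theory \cite[Chapters 1 and 2]{Fr} we use that, under (ii), the density $p_{1,\omega}(x,y)$ is continuous, strictly positive and continuously differentiable in $x$, and that for some $c>0$
\begin{equation}\label{kernel}
p_{1,\omega}(x,y)+\abs{D_xp_{1,\omega}(x,y)}\leq Ce^{-c\abs{x-y}^2}.
\end{equation}

\subsection{A Review of \cite{SZ}}

Fix $0<a\leq\beta/(1000d)$ and let $\delta=5\beta/32$. Note that $a\leq\delta/400$. Given $c_0>0$ and a multiple $L_0$ of five with $L_0^a\geq5$, define
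$$L_{n+1}=5\lfloor L_n^a/5\rfloor L_n\quad\textrm{and}\quad D_n=L_n\exp\left(c_0(\log\log L_n)^2\right).$$
These definitions give
\begin{equation}\label{scales}
5L_n\leq L_{n+1}\leq L_n^{1+a}\;\;\textrm{for all}\;n,\qquad\textrm{and}\qquad\frac{L_{n+1}}{2D_n}\geq L_n^{a/2}\;\;\textrm{for all large}\;n.
\end{equation}
The H\"older norm at scale $L_n$ is $\abs{f}_n=\norm{f}_{\R^d}+L_n^\beta[f]_{\R^d}$. Let $R_n=T_{L_n^2}$ and, given a number $\alpha_n>0$, let $\overline R_n$ be convolution with the centered Gaussian density of covariance $\alpha_nL_n^2I$. Consider the following two properties of a pair $(\omega,n)$.

\begin{con}\label{holder}
For every $f:\R^d\to\R$ with $\abs{f}_n<\infty$,
$$\abs{\chi_{30\sqrt dL_n}(R_nf-\overline R_nf)}_n\leq L_n^{-\delta}\abs{f}_n.$$
\end{con}

\begin{con}\label{tail}
For every $\abs{x}\leq30\sqrt dL_n$ and $\lambda\geq D_n$,
$$P_{x,\omega}\big(X^*_{L_n^2}\geq\lambda\big)\leq e^{-\lambda/D_n}.$$
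\end{con}

The next theorem is the only result on random environments that we use. It is due to Sznitman and Zeitouni, see \cite[Theorem 1.1 and Propositions 2.2, 5.1 and 5.7]{SZ}. We state it in the form recorded in \cite[Section 3]{F2}, which is also the starting point of \cite{F}.

\begin{thm}[Sznitman and Zeitouni]\label{SZ}
Assume \eqref{steady}. For suitable large $L_0$ and $c_0$ and small $\eta_0>0$, there are deterministic $\alpha_n\in[\frac1{2\nu},2\nu]$ and an exponent $M_0\geq100d$ such that, for every $n\geq0$, Controls \ref{holder} and \ref{tail} both hold with probability at least $1-L_n^{-M_0}$.
\end{thm}

Our second standing hypothesis is the corresponding choice of constants.
\begin{equation}\label{constants}
\textrm{The constants $L_0$, $c_0$ and $\eta_0$ are such that the conclusion of Theorem \ref{SZ} holds.}
\end{equation}
Since $\sum_nL_n^{-M_0}<\infty$, the Borel--Cantelli lemma shows that
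$$\Omega_0=\{\,\omega\in\Omega\;|\;\textrm{Controls \ref{holder} and \ref{tail} hold for all sufficiently large}\;n\,\}$$
has full probability. The rest of the paper concerns one fixed $\omega\in\Omega_0$.

\section{An Approximation by Smooth Functions}

Let $w$ satisfy \eqref{ancient}. We measure its size at radius $r\geq1$ by
$$M(r)=\sup_{t\in J}\,[w_t^r]_{B_1}.$$
Since $w_t=T_1w_{t-1}$, the bound \eqref{kernel} shows that $w_t$ is continuously differentiable, with
\begin{equation}\label{rough}
\abs{w_t(x)}+\abs{Dw_t(x)}\leq C(1+\abs{x}).
\end{equation}
So $[w_t]_{B_r}\leq Cr$ by \eqref{interpolation}, and \eqref{scaling} gives the crude initial estimate
\begin{equation}\label{start}
M(r)\leq Cr^\beta\leq Cr^{1/2}\;\;\textrm{for all}\;\;r\geq1.
\end{equation}
The following proposition is the only place where the two controls are used.

\begin{prop}\label{approximation}
Assume \eqref{steady} and \eqref{constants}. Let $\omega\in\Omega_0$, let $w$ satisfy \eqref{ancient}, and put $K_n=1+L_{n+1}M(2L_{n+1})$. For all sufficiently large $n$ and every $t\in J$, there is a smooth $v:\R^d\to\R$ with
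$$\norm{D^2v}_{\R^d}\leq CL_n^{-2}K_n\quad\textrm{and}\quad L_n^\beta[w_t-v]_{B_{L_n}}\leq CL_n^{-\delta}K_n.$$
\end{prop}

\begin{proof}
Take $n$ so large that both controls and \eqref{scales} hold, and write $\rho=L_{n+1}$ and $B=B_{L_n}$. Let $m=w(0,t-L_n^2)$ and $u=w_{t-L_n^2}-m$, and define
$$f=\chi_\rho u,\qquad v=m+\overline R_nf,\qquad g=R_n(u-f).$$
By \eqref{ancient} we have $w_t=m+R_nu$, and hence
\begin{equation}\label{split}
w_t-v=(R_nf-\overline R_nf)+g.
\end{equation}

We begin with $f$. By \eqref{scaling}, $[u]_{B_{2\rho}}\leq(2\rho)^{1-\beta}M(2\rho)$. Since $u(0)=0$, it follows that $\norm{u}_{B_{2\rho}}\leq2\rho M(2\rho)$. Because $\chi_\rho$ vanishes outside $B_{2\rho}$,
$$[f]_{\R^d}\leq[\chi_\rho]_{\R^d}\norm{u}_{B_{2\rho}}+[u]_{B_{2\rho}}\leq4\rho^{1-\beta}M(2\rho).$$
As $L_n\leq\rho$, we obtain $\abs{f}_n\leq6K_n$. Differentiating the Gaussian density twice, and using $\alpha_n\geq\frac1{2\nu}$, we find
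$$\norm{D^2v}_{\R^d}\leq CL_n^{-2}\norm{f}_{\R^d}\leq CL_n^{-2}K_n,$$
which is the first assertion. Moreover, the cutoff in Control \ref{holder} equals one on $B$, so
\begin{equation}\label{near}
L_n^\beta[R_nf-\overline R_nf]_B\leq6L_n^{-\delta}K_n.
\end{equation}

We next show that $g$ is negligible. Let $x\in B$. If $(u-f)(y)\neq0$, then $\abs{y}\geq\rho\geq2\abs{x}$. In that case $\abs{y-x}\geq\abs{y}/2\geq\rho/2$, and \eqref{rough} gives $\abs{(u-f)(y)}\leq C\abs{y-x}$. Integrating the tail bound of Control \ref{tail} and using \eqref{scales}, we get
$$\abs{g(x)}\leq CE_{x,\omega}\big(X^*_{L_n^2};\ X^*_{L_n^2}\geq\rho/2\big)\leq C\left(\frac\rho2+D_n\right)e^{-\rho/(2D_n)}\leq C\rho\exp\big(-L_n^{a/2}\big).$$
A crude bound suffices for the gradient. We have $g=w_t-m-T_1(T_{L_n^2-1}f)$, and \eqref{rough} gives $\norm{T_{L_n^2-1}f}_{\R^d}\leq\norm{f}_{\R^d}\leq C\rho$. Thus $\norm{Dg}_B\leq C\rho$, by \eqref{kernel} and \eqref{rough}. Now \eqref{interpolation} and $\rho\leq L_n^{1+a}$ yield
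\begin{equation}\label{far}
L_n^\beta[g]_B\leq CL_n^{\beta+1+a}\exp\big(-(1-\beta)L_n^{a/2}\big)\leq CL_n^{-\delta}.
\end{equation}
Since $K_n\geq1$, the second assertion follows from \eqref{split}, \eqref{near} and \eqref{far}.
\end{proof}

\section{The Liouville Property for Strictly Sub-linear Solutions}

For $w$ satisfying \eqref{ancient} and $r\geq1$, the distance between consecutive blow-downs is
$$N(r)=\sup_{t\in J}\,[w_t^r-w_t^{2r}]_{B_1}.$$
We first show that a power bound for $M$ implies a better one for $N$.

\begin{prop}\label{gain}
Assume \eqref{steady} and \eqref{constants}. Let $\omega\in\Omega_0$, let $w$ satisfy \eqref{ancient}, and let $\gamma\in[-1,\frac12]$. If $M(r)\leq Cr^\gamma$ for all $r\geq1$, then
$$N(r)\leq Cr^{\gamma-\delta/10}\;\;\textrm{for all}\;\;r\geq1.$$
\end{prop}

\begin{proof}
Since $N(r)\leq M(r)+M(2r)$, it is enough to consider large $r$. Let $n$ be the least index with $L_n\geq r^{1+\delta/2}$. When $r$ is large, Proposition \ref{approximation} applies to $n$, and $L_n\geq2r$. By \eqref{scales}, the minimality of $n$, and $a\leq\delta/400$,
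$$L_{n+1}\leq L_{n-1}^{(1+a)^2}\leq r^{(1+\delta/2)(1+a)^2}\leq r^{1+3\delta/5}.$$
As $0\leq1+\gamma\leq\frac32$, the hypothesis gives
\begin{equation}\label{Kbound}
K_n\leq CL_{n+1}^{1+\gamma}\leq Cr^{1+\gamma+9\delta/10}.
\end{equation}

Fix $t\in J$, take $v$ from Proposition \ref{approximation}, and put $h=w_t-v$. The gradient of $v^r-v^{2r}$ at $x$ is $Dv(rx)-Dv(2rx)$. Therefore
$$[v^r-v^{2r}]_{B_1}\leq2r\norm{D^2v}_{\R^d}\leq CrL_n^{-2}K_n\leq Cr^{-1-\delta}K_n.$$
For the remainder, \eqref{scaling} and $2r\leq L_n$ give
$$[h^r]_{B_1}+[h^{2r}]_{B_1}\leq2r^{-1}L_n^\beta[h]_{B_{L_n}}\leq Cr^{-1}L_n^{-\delta}K_n\leq Cr^{-1-\delta}K_n.$$
Adding these bounds and taking the supremum over $t$, we obtain $N(r)\leq Cr^{-1-\delta}K_n$. The claim now follows from \eqref{Kbound}.
\end{proof}

It remains to sum over dyadic scales.

\begin{proof}[Proof of Theorem \ref{mainancient}]
Let $\omega\in\Omega_0$, and let $w$ be as in the statement. Fix an irrational $\epsilon\in(0,\delta/10)$, so that none of the numbers $\gamma_k=\frac12-k\epsilon$, $k\geq0$, is zero. By \eqref{start}, the estimate
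\begin{equation}\label{induction}
M(r)\leq C_kr^{\gamma_k}\;\;\textrm{for all}\;\;r\geq1
\end{equation}
holds for $k=0$. Suppose that it holds for some $k$ with $\gamma_k\geq-1$, and write $\theta=\gamma_{k+1}$. By Proposition \ref{gain}, $N(r)\leq Cr^\theta$ for all $r\geq1$.

If $\theta>0$, we sum over the scales below $r$. Writing $r=2^is$ with $s\in[1,2)$ and an integer $i\geq0$, we have
$$M(r)\leq M(s)+\sum_{j=0}^{i-1}N(2^js)\leq Cr^\theta.$$
If $\theta<0$, we sum over the scales above $r$. For each $t$, strict sub-linearity implies that $w_t^{2^jr}\to0$ pointwise as $j\to\infty$. Hence $w_t^r=\sum_{j\geq0}\big(w_t^{2^jr}-w_t^{2^{j+1}r}\big)$ pointwise, and
$$M(r)\leq\sum_{j=0}^\infty N(2^jr)\leq Cr^\theta.$$
In both cases \eqref{induction} holds for $k+1$.

After finitely many steps we reach an exponent $\gamma_k<-1$. Then, for each $t\in J$,
$$[w_t]_{B_r}\leq r^{1-\beta}M(r)\leq Cr^{-\beta}\to0\;\;\textrm{as}\;\;r\to\infty.$$
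The left side is nondecreasing in $r$, so $w_t$ is constant in space. Since $T_s$ preserves constants and $w_t=T_sw_{t-s}$, this constant does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega\in\Omega_0$, and let $w$ be strictly sub-linear and satisfy \eqref{harmonic}. To apply Theorem \ref{mainancient} to $(x,t)\mapsto w(x)$, we need only check the growth condition in \eqref{ancient}. Choose a ball $B$ outside of which $\abs{w(y)}\leq\abs{y}$. The integral $T_1w(0)$ converges absolutely and $p_{1,\omega}(0,\cdot)$ has a positive lower bound on $B$, so $w$ is integrable on $B$. By \eqref{kernel},
$$\abs{w(x)}=\abs{T_1w(x)}\leq C\int_B\abs{w(y)}\,dy+C\int_{\R^d}e^{-c\abs{x-y}^2}\abs{y}\,dy\leq C(1+\abs{x}).$$
Thus \eqref{ancient} holds, and $w$ is constant.
\end{proof}

\end{document}
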